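\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\const}{\mathrm{const}}

\title{Stationary Higher Spin Six Vertex Model and the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary stochastic Higher Spin Six Vertex Model for every
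$q\in[0,1)$, with arbitrary uniformly nondegenerate inhomogeneities in both
lattice directions. We prove that the height function has Baik-Rains
fluctuations along the characteristic line. This removes the assumptions of
small $q$ and nearly constant parameters from a theorem of Imamura, Mucciconi
and Sasamoto. We then prove that the initial and final height profiles converge
jointly, as processes, to a Brownian motion and its evolution under the KPZ
fixed point. The model is in general not attractive, and we use no monotone
coupling of it.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

The stochastic Higher Spin Six Vertex Model was introduced by Corwin and Petrov
\cite{CP} and made inhomogeneous by Borodin and Petrov \cite{BP}. Many solvable
particle systems are degenerations of it. Its one point distributions can be
written as Fredholm determinants, but the asymptotic analysis of these has
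usually required restrictions on the parameters. The kernels are integrals in a
variable $z$ with poles at $qw,q^2w,\dots$, and these poles obstruct the
deformation to steep descent contours. For the $q$-TASEP, the resulting
restriction in \cite{FV} was removed by Barraquand \cite{Ba}. Restrictions of
this kind also appear in Vet\H{o}'s work on the $q$-Hahn TASEP and the geometric
$q$-TASEP \cite{V1,V2}.

\subsection{KPZ universality and stationary initial conditions}

A stationary interface in the KPZ class is expected to have Baik-Rains
fluctuations \cite{BR,FS} along its characteristic line. Across that line the
limit should be the stationary Airy process of Baik, Ferrari and P\'ech\'e
\cite{BFP}. This is the KPZ fixed point \cite{MQR} at time one, started from
Brownian motion. The one point statement is known for the KPZ equation
\cite{BCFV}, the $q$-TASEP \cite{IS}, and the ASEP and the stochastic Six Vertex
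Model \cite{A}.

The work closest to ours is that of Imamura, Mucciconi and Sasamoto
\cite[Theorem 1.5]{IMS}, who prove the one point statement for the Higher Spin
Six Vertex Model. They assume that $q$ is small, that the column parameters lie
in small windows, and that the spectral parameter is constant. The admissible
sizes come from a continuity argument around $q=0$ and are not explicit.

Aggarwal, Corwin and Hegde \cite{ACH1,ACH2} proved convergence to the KPZ fixed
point for the ASEP and the stochastic Six Vertex Model. An extension to higher
spin is anticipated in \cite{ACS}, but we know of no process level result for
the model of \cite{IMS}. The arguments of \cite{ACH2}, like the general criterion
of \cite{DZ}, rest on monotonicity. For nonzero spin parameters the model below
is not attractive, because a path entering from the left is \emph{less} likely
to continue to the right when the vertex is more occupied.

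\subsection{The Model}

Up right paths on $\mathbb{Z}^2$ are encoded by the numbers
$\mathsf m_x^t\in\mathbb{Z}_{\ge0}$ and $\mathsf j_x^t\in\{0,1\}$ of paths
leaving the vertex $(x,t)$ upward and rightward. Column $x$ has parameters
$(a,\nu)=(a_x,\nu_x)$ and row $t$ has a parameter $\beta=\beta_t$. Given the
incoming pair $(\mathsf m_x^{t-1},\mathsf j_{x-1}^t)$, the outgoing pair
$(\mathsf m_x^t,\mathsf j_x^t)$ is sampled with the probabilities
\begin{equation}\label{weights}
\begin{aligned}
\mathsf L(m,0|m,0)&=\frac{1+a\beta q^m}{1+a\beta},&
\mathsf L(m,0|m-1,1)&=\frac{a\beta(1-q^m)}{1+a\beta},\\
\mathsf L(m,1|m,1)&=\frac{a\beta+\nu q^m}{1+a\beta},&
\mathsf L(m,1|m+1,0)&=\frac{1-\nu q^m}{1+a\beta}.
\end{aligned}
\end{equation}
Write $(z;q)_n=\prod_{0\le i<n}(1-zq^i)$ and
$(z,z';q)_n=(z;q)_n(z';q)_n$. For $a_x>1$ consider the laws
\begin{equation}\label{laws}
P_x(m)=a_x^{-m}\frac{(\nu_x;q)_m}{(q;q)_m}
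\frac{(1/a_x;q)_\infty}{(\nu_x/a_x;q)_\infty},
\qquad
\tilde P_t=\mathrm{Ber}(p_t),\quad p_t=\frac{\beta_t}{1+\beta_t}.
\end{equation}
In the \emph{stationary model} \cite[Propositions 1.2 and 4.5]{IMS}, for every
$(x,t)$ the variables $\mathsf m_{x+k}^t\sim P_{x+k}$ and
$\mathsf j_x^{t+k}\sim\tilde P_{t+k}$, $k\ge1$, are independent, and the quadrant
they bound is sampled by \eqref{weights}. This is \emph{Burke's property}. The
height function is defined by
\[
\cH(0,0)=0,\qquad \cH(x,t)-\cH(x,t-1)=\mathsf j_x^t,\qquad
\cH(x-1,t)-\cH(x,t)=\mathsf m_x^t .
\]

In the notation of \cite{IMS} we have $a_x=\xi_xs_x/d$, $\nu_x=s_x^2$ and
$\beta_t=-du_t$, where $d$ is the parameter of the stationary measure, and
columns are shifted by one. A fused row is a block of rows with parameters
$\beta,q\beta,\dots,q^{J-1}\beta$, so the fused model is included. (At $q=0$ all
but the first of these rows are inert and can be deleted.)

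We fix $q\in[0,1)$ and $\varepsilon>0$, and assume only that
\begin{equation}\label{assumption}
1+\varepsilon\le a_x\le\varepsilon^{-1},\qquad 0\le\nu_x\le1-\varepsilon,\qquad
\varepsilon\le\beta_t\le\varepsilon^{-1}\qquad\text{for all }x,t.
\end{equation}
Within these bounds the parameters may depend on the large integer $N$.

\subsection{Methods}

We start from the moment formula of \cite{BP} and the analytic continuation in
the boundary data used in \cite{A,IMS}. From these we express a smoothed version
of $\E(\cH-n)^+$ as a single Fredholm minor. Since $\E(\cH-n)^+$ is convex in $n$,
its limit can be differentiated without any estimate of remainders.

The main new step is the construction of a contour that controls all the poles
$q^kw$. We decompose the exponent into contributions of single rows and columns,
and compare each with $\log|z|-\re(z-1)$, the function defining the Szeg\H{o}
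curve.

For the process limit we use an idea of Vir\'ag \cite{Vi}: one point laws
perturbed by finitely many Brownian lines determine multi point laws. We produce
these lines by adding slow columns on both sides of the system. Burke's property
and reversibility supply the tightness and independence that are needed.

\subsection{Results}

Let $\kappa_k(x,t)$ be the sum of the $k$-th cumulants of
$\tilde P_1,\dots,\tilde P_t$ minus the sum of those of $P_1,\dots,P_x$, with
sums extended additively to negative $x,t$. The $k$-th cumulant of $P_x$ is
$\sum_{l\ge1}l^{k-1}a_x^{-l}(1-\nu_x^l)/(1-q^l)$. We have
$\E\cH=\kappa_1$, and the characteristic line is $\kappa_2=0$. Set
\[
T_N=\min\{t:\kappa_2(N,t)\ge0\},\qquad
\sigma=\sigma_N=\big(-\tfrac12\kappa_3(N,T_N)\big)^{1/3},\qquad
X_N(x,t)=\frac{\kappa_1(x,t)-\cH(x,t)}{\sigma}.
\]
The third cumulant of $P_x$ exceeds its variance, while that of $\tilde P_t$ is
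$1-2p_t$ times its variance. Hence $\sigma\asymp N^{1/3}$.

\begin{theorem}\label{thm1}
Assume \eqref{assumption}, and let $T=T(N)$ satisfy
$\kappa_2(N,T)/(2\sigma^2)\to y\in\mathbb R$. Then for every real $r$,
\[
\lim_{N\to\infty}\mathbb P\big(X_N(N,T)\le r\big)=F_y(r),\qquad
\lim_{N\to\infty}\E\big(r-X_N(N,T)\big)^+=\chi_y(r),
\]
where $F_y=\chi_y'$ is the Baik-Rains distribution of Definition \ref{defBR}.
\end{theorem}

The hypotheses of \cite[Theorem 1.5]{IMS} imply \eqref{assumption}. Our $y$ is
their $\varpi$; we center by the mean, whereas their centering contains a
further term proportional to $\varpi^2$.

Let $t_x(y)=\min\{t:\kappa_2(x,t)\ge2y\sigma^2\}$ and define the initial and
final profiles
\[
\fb_N(y)=X_N(0,t_0(y)),\qquad \fh_N(y)=X_N(N,t_N(y)).
\]
Their jumps are $O(1/\sigma)$, and we identify them with continuous
interpolations. Let $B$ be a two sided Brownian motion of variance $2$ with
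$B(0)=0$, and let $\cS$ be an independent Airy sheet \cite{DOV}.

\begin{theorem}\label{thm2}
Assume \eqref{assumption}. In law, for the topology of uniform convergence on
compact sets,
\[
(\fb_N,\fh_N)\longrightarrow
\Big(B,\ y\mapsto\sup_{x\in\mathbb R}\big[B(x)+\cS(x,y)\big]\Big).
\]
In particular $\fh_N$ converges to the stationary Airy process.
\end{theorem}

The vertical direction plays no special role.

\begin{Cor}\label{cor}
Let $(x_N,t'_N)$ satisfy $\kappa_2(x_N,t'_N)/(2\sigma^2)\to y$. Then
$X_N(x_N,t'_N)-\fh_N(y)\to0$ in $L^1$ if $x_N/N\to1$, and
$X_N(x_N,t'_N)-\fb_N(y)\to0$ in $L^1$ if $x_N/N\to0$.
\end{Cor}

\begin{Remark}
The convergence in Theorem \ref{thm2} is joint. It therefore also gives
convergence to the KPZ fixed point when the law of the initial line is weighted
by a bounded continuous function of $\fb_N$. We do not treat deterministic
initial data, three or more macroscopic times, or the $q$-Hahn and continuous
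time degenerations. Theorem \ref{thm2} uses two results from the preprints
\cite{Vi,DV}, which are stated in Section \ref{sec:process}. Theorem \ref{thm1}
does not use them.
\end{Remark}

\subsection{Outline of the paper}

Section \ref{sec:model} collects facts about the model. Section \ref{sec:fred}
derives the exact formula. Section \ref{sec:asy} proves Theorem \ref{thm1} and
Corollary \ref{cor}, and Section \ref{sec:process} proves Theorem \ref{thm2}. The
contours are constructed in Appendix \ref{app}.

\section{Stochastic Higher Spin Six Vertex Model}\label{sec:model}

\subsection{Reversibility}

\begin{Lemma}\label{reversible}
The stationary model in a rectangle, rotated by $180^\circ$, is the stationary
model with the orders of rows and columns reversed.
\end{Lemma}

\begin{proof}
We have $P(m+1)/P(m)=(1-\nu q^m)/(a(1-q^{m+1}))$ and
$\tilde P(1)/\tilde P(0)=\beta$. Hence
\[
P(m)\tilde P(j)\,\mathsf L(m,j|m',j')=P(m')\tilde P(j')\,\mathsf L(m',j'|m,j).
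\]
Apply this at every vertex. The factors belonging to interior edges cancel.
\end{proof}

\subsection{Observables with step boundary conditions}

In this subsection and the next, $q>0$. Consider columns $0,\dots,N$, with
$(a_0,\nu_0)=(1,0)$ and $a_i>1$ for $i\ge1$, and rows $1,\dots,T$. Under
\emph{step boundary conditions} one path enters each row from the left and none
enters from below. By \eqref{weights}, column $0$ then emits independent
$\mathrm{Ber}(p_t)$ variables, whatever its occupation. Let $\mathfrak n$ be the
number of paths leaving column $N$ to the right. Put
\begin{equation}\label{F}
F(z)=\prod_{t=1}^T(1+\beta_tz)\prod_{i=1}^N
\frac{(z/a_i;q)_\infty}{(\nu_iz/a_i;q)_\infty},\qquad
F_{\rm s}(z)=(z;q)_\infty F(z).
\end{equation}
For a function $f$ holomorphic on a sufficiently thick annulus, define
\[
\mu_k(f)=q^{k(k-1)/2}\oint\!\cdots\!\oint\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}
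\prod_{A=1}^kf(z_A)\frac{dz_A}{2\pi\ii z_A},
\]
with centered circles in the annulus satisfying $|z_A|<q|z_{A+1}|$.

\begin{Prop}[Borodin and Petrov \cite{BP}]\label{moments}
Let $f(z)=F_{\rm s}(qz)/F_{\rm s}(z)$ on the annulus
$\max_t\beta_t^{-1}<|z|<1$. If $\min_t\beta_t>q^{-k}$, then
$\E q^{k\mathfrak n}=\mu_k(f)$.
\end{Prop}

This is the formula recalled in \cite[Proposition 2.5]{IMS}. There each contour
has one component around $0$ and one around the points $-1/\beta_t$. Starting
from $z_k$, the two components can be merged into a circle without crossing a
pole. Degenerate parameter values are covered by continuity.

\subsection{Exactly solvable boundary conditions}

\begin{Prop}[{\cite[Proposition 4.8]{IMS}}]\label{boundary}
Let $v<0$ and $\wp=q^{-M}$. Insert, below the $T$ rows of the step model, $M$
rows with parameters $\beta=-q/v,\dots,-q^M/v$. The numbers $m_0,\dots,m_N$ of
paths leaving these rows upward have law
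$\prod_i\ell_i(m_i;m_0+\dots+m_{i-1})$, where
\[
\ell_i(m;\bar m)=\Big(\frac v{a_i}\Big)^m
\frac{(\nu_i,\wp q^{\bar m};q)_m}{(v\wp q^{\bar m}\nu_i/a_i,q;q)_m}\,
\frac{(v\wp q^{\bar m}\nu_i/a_i,v/a_i;q)_\infty}
{(v\wp q^{\bar m}/a_i,v\nu_i/a_i;q)_\infty}.
\]
\end{Prop}

In this enlarged model $\mathfrak n=M+\cH(N,T)-m_0$. Here $\cH$ is the height
function with Bernoulli data on the left and data $m_1,\dots,m_N$ below.

\section{Fredholm determinant formulas}\label{sec:fred}

Closed contours are counterclockwise, and Fredholm determinants are taken with
respect to $dw/2\pi\ii$. A \emph{polar contour} is a curve
$\{r(\theta)e^{\ii\theta}\}$ with $r$ positive, continuous and piecewise smooth.
It is disjoint from its dilates.

\subsection{From $q$-moments to determinants}

Identities like the next one go back to \cite{BC,BCS}; see \cite{AB} for contours
enclosing the origin. We prove the form that we need.

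\begin{Lemma}\label{tau}
Let $q>0$, and let $\tau_k(f)$ be the coefficient of $\zeta^k$ in
\begin{equation}\label{Kf}
\tau(\zeta;f)=\det(1+K^f),\qquad
K^f(w,w')=\sum_{n\ge1}\frac{\zeta^nf(w)f(qw)\cdots f(q^{n-1}w)}{w'-q^nw},
\end{equation}
taken on a centered circle. If $f$ is holomorphic on an annulus with ratio of
radii larger than $q^{-k}$, and the circle is near its outer boundary, then
$\tau_k(f)=\mu_k(f)/(q;q)_k$.
\end{Lemma}

\begin{proof}
We use induction on $k$. By continuity we may assume that $f$ is a Laurent
polynomial. We work with formal series in $\zeta$. Let $\Pi$ be the projection
onto nonnegative powers of $w$, let $\mathcal T\psi(w)=f(w)\psi(qw)$, and let
$S=\sum_{n\ge0}\zeta^n\mathcal T^n$. Then $\tau(\zeta;f)=\det(\Pi S\Pi)$ on the
Hardy space of the disc, where each $\Pi\mathcal T^n\Pi$ with $n\ge1$ is trace
class. Put $\psi=(\Pi S\Pi)^{-1}1$ and $\hat\psi=S\psi$. Since $\Pi\hat\psi=1$,
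the coefficients of $\hat\psi$ are polynomials in $1/w$.

We have $w^{-1}\mathcal Tw=q\mathcal T$. So $\tau(q\zeta;f)$ is the determinant of
$\Pi S\Pi$ with the row and column of $w^0$ removed. By Cramer's rule and
$\psi=(1-\zeta\mathcal T)\hat\psi$,
\[
\frac{\tau(q\zeta;f)}{\tau(\zeta;f)}=\psi(0)
=1-\zeta\oint f(z)\hat\psi(qz)\frac{dz}{2\pi\ii z}.
\]

Take $z$ with $qz$ outside the circle, and set $h(w)=1-w/(qz)$ and
$f^z(w)=f(w)h(qw)/h(w)$. Replacing $f$ by $f^z$ replaces $S$ by $h^{-1}Sh$. If
$\phi$ is a polynomial in $1/w$ without constant term, then
$\Pi(h^{-1}\phi)=\phi(qz)h^{-1}$. Hence $\Pi h^{-1}Sh\Pi$ is conjugate to the sum
of $\Pi S\Pi$ and the rank one operator $\phi\mapsto((1-\Pi)S\phi)(qz)\cdot1$.
This gives $\tau(\zeta;f^z)=\tau(\zeta;f)\hat\psi(qz)$.

Combining the two identities,
\[
(1-q^k)\tau_k(f)=\oint f(z)\tau_{k-1}(f^z)\frac{dz}{2\pi\ii z}.
\]
By definition, $\mu_k(f)=\oint f(z)\mu_{k-1}(f^z)\frac{dz}{2\pi\ii z}$. The
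induction is complete.
\end{proof}

\subsection{The stationary specialization}

Define
\[
\Theta_\zeta(x)=\frac{(q;q)_\infty^2\,(\zeta x,q/(\zeta x);q)_\infty}
{(\zeta,q/\zeta,x,q/x;q)_\infty},\qquad \vartheta=\Theta_{-\sqrt q},
\]
with $\vartheta(x)=1/(1-x)$ when $q=0$. From the product formula,
$\Theta_\zeta(x/q)=\zeta\Theta_\zeta(x)$ and
$\Theta_{\zeta/q}(x)=x\Theta_\zeta(x)$. The poles of $\Theta_\zeta$ are the
points $q^{-k}$, $k\in\mathbb Z$, where it behaves like $\zeta^k/(1-q^kx)$. Set
also
\[
\phi(k)=\frac1{(-q^{k+1/2};q)_\infty},\qquad
\Phi(k)=\sum_{l\ge0}(q^{l+1};q)_\infty\,\phi(k-l),
\]
with $\phi(k)=\mathbf 1_{k\ge0}$ when $q=0$. Both $\phi(k)-\mathbf 1_{k\ge0}$ and
$(q^{l+1};q)_\infty-1$ are absolutely summable, so
\begin{equation}\label{Phi}
\sup_{k\in\mathbb Z}|\Phi(k)-k^+|<\infty .
\end{equation}

Call a polar contour $D$ \emph{admissible} if $r(\theta)$ attains its minimum
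$r_*$ at $\theta=0$, and
\[
1<r_*<\min\{a_1,\dots,a_N,1/q\},\qquad r(\pi)>r_*\max_t\beta_t^{-1}.
\]

\begin{Prop}\label{formula}
Let $q\in[0,1)$, $a_i>1$, $\nu_i\in[0,1)$, $\beta_t>0$ and $n\in\mathbb Z$. Let
$D$ be admissible and let $C=\rho D$ with $1/r_*<\rho<1$. For
$w,w'\in D\cup\{1\}$ put
\begin{equation}\label{kernel}
K(w,w')=\frac1{G(w)}\oint_C\vartheta\Big(\frac wz\Big)\frac{G(z)}{w'-z}
\frac{dz}{2\pi\ii z},\qquad
G(z)=z^{1-n}\frac{(qz;q)_\infty}{(q/z;q)_\infty}\frac{F(z)}{F(1)} .
\end{equation}
Then in the stationary model, with $w_0=1$,
\begin{equation}\label{minor}
\E\,\Phi\big(\cH(N,T)-n\big)=-\sum_{m\ge0}\frac1{m!}\oint_{D^m}
\det\big[K(w_i,w_j)\big]_{i,j=0}^m\prod_{i=1}^m\frac{dw_i}{2\pi\ii}.
\end{equation}
\end{Prop}

\begin{proof}
Both sides are continuous as $q\to0$, so assume $q>0$. Let $D^-=\rho_1D$ and
$C^-=\rho_2D$, with $q<\rho_2<\rho_1<1/r_*$ and $\rho_2$ close to $1/r_*$. Then
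$D^-$ encloses the points $-1/\beta_t$ and no point of $[1,\infty)$. Write
$K[H]$ for the kernel \eqref{kernel} on $D^-$, with a function $H$ in place of
$G$ and with $C^-$ in place of $C$.

\emph{Step boundary conditions.} Take $f$ as in Proposition \ref{moments}, and
consider the coefficient of $\zeta^k$ in $\det(1+K^f)_{D^-}$. When all $\beta_t$
are large, we can deform $D^-$ through polar contours to a circle. By Lemma
\ref{tau} the coefficient then equals $\E q^{k\mathfrak n}/(q;q)_k$. Both
quantities are real analytic in the $\beta_t$ as long as $D^-$ encloses the
points $-1/\beta_t$, so they agree throughout this range. Summing over $k$, for
small $\zeta$,
\[
\E\frac1{(\zeta q^{\mathfrak n};q)_\infty}=\det(1+K^f)_{D^-}.
\]
For small $\zeta<0$ we also have
\[
K^f(w,w')=\frac1{F_{\rm s}(w)}\oint_{C^-}\Theta_\zeta\Big(\frac wz\Big)
\frac{F_{\rm s}(z)}{w'-z}\frac{dz}{2\pi\ii z}.
\]
Indeed, shrinking $C^-$ to $q^LC^-$ collects the first $L$ terms of \eqref{Kf}
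and leaves a remainder $O(|\zeta|^L)$. In this form both sides are analytic for
$\zeta\notin[0,\infty)$. At $\zeta=-q^{1/2-n}$ we get
\begin{equation}\label{step}
\E\,\phi(\mathfrak n-n)=\det\big(1+K[z^{-n}F_{\rm s}]\big)_{D^-}.
\end{equation}

\emph{Analytic continuation.} Insert the rows of Proposition \ref{boundary}, with
$|v|$ small. They multiply $F_{\rm s}$ by a constant times
$z^M(\wp v/z;q)_\infty/(v/z;q)_\infty$. Thus \eqref{step}, with $n+M$ in place of
$n$, reads
\begin{equation}\label{wp}
\sum_{m_0,\dots,m_N}c(m)\prod_i\ell_i(m_i;m_0+\dots+m_{i-1})
=\det\Big(1+K\Big[z^{-n}F_{\rm s}(z)
\frac{(\wp v/z;q)_\infty}{(v/z;q)_\infty}\Big]\Big)_{D^-}.
\end{equation}
Here $c(m)=\E[\phi(\cH-m_0-n)\,|\,m]\in[0,1]$ does not depend on $v$ or $\wp$.

For bounded $\wp$ and small $v$ we have
$|\ell_i(m;\bar m)|\le\const\,|v/a_i|^m$. So both sides of \eqref{wp} are analytic
in $v$ near $0$, with Taylor coefficients that are polynomials in $\wp$. These
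polynomials agree at $\wp=q^{-M}$ for every $M$, so they are equal.

Set $\wp=0$. Both sides are now analytic for $|v|<\rho_2r_*$, which includes any
prescribed $v\in(q,1)$ if $\rho_2$ is close enough to $1/r_*$. The $m_i$ are
independent with laws \eqref{laws}, where $a_i$ is replaced by $a_i/v$. Writing
$\E_v$ for this boundary law and summing over $m_0=l$, we obtain
\begin{equation}\label{twosided}
\sum_{l\ge0}v^l\frac{(v;q)_\infty}{(q;q)_l}\,\E_v\phi(\cH-l-n)
=\det\big(1+K[G_v]\big)_{D^-},\qquad
G_v(z)=z^{-n}\frac{(z;q)_\infty}{(v/z;q)_\infty}\frac{F(z)}{F(1)}.
\end{equation}

\emph{The limit $v\to1$.} Dilate $D^-$ to $D$ in the Fredholm expansion. The only
pole crossed is the simple pole of $1/G_v(w)$ at $w=1$, and
$G_v'(1)=-(q;q)_\infty/(v;q)_\infty$. The result is a determinant on $D$ with one
extra point, located at $1$ and given mass one. Its row is
$-\operatorname{Res}_{w=1}K[G_v](w,\cdot)$ and its column is $K[G_v](\cdot,1)$.

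Next dilate $C^-$ to $C$. Since $G_v(1)=0$, a pole is crossed only in the entry
$w=w'=1$. Its residue contributes $-1$, which cancels the corresponding entry of
the identity. Let $M_v(w,w')$ be the integral in \eqref{kernel} with $G_v$ in
place of $G$. Taking the factor $-1/G_v'(1)$ out of the extra row gives
\[
\det\big(1+K[G_v]\big)_{D^-}=\frac{(v;q)_\infty}{(q;q)_\infty}
\det\begin{pmatrix}M_v(1,1)&M_v(1,\cdot)\\
G_v^{-1}M_v(\cdot,1)&1+G_v^{-1}M_v\end{pmatrix}.
\]
Divide \eqref{twosided} by $(v;q)_\infty/(q;q)_\infty$ and let $v\uparrow1$. Since
$\cH\le T$, the left side tends to $\E\Phi(\cH-n)$ by dominated convergence. On
the right, $G_v\to-G$ on $C\cup D$, and $G(1)=1$. The expansion of the limiting
bordered determinant is \eqref{minor}.
\end{proof}

\section{Asymptotics along the critical line}\label{sec:asy}

\subsection{The Baik-Rains distribution}

\begin{Def}\label{defBR}
For $y,r\in\mathbb R$ and $\lambda\ge0$ set
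\[
A_\pm(\lambda)=e^{\pm(y(r+\lambda)+2y^3/3)}\operatorname{Ai}(r+y^2+\lambda),
\qquad \Upsilon(\lambda)=1-\int_\lambda^\infty A_+(\lambda')\,d\lambda'.
\]
Let $\mathsf A_\pm$ be the operators on $(0,\infty)$ with kernels
$A_\pm(\lambda+\lambda')$. The Baik-Rains distribution function is
$F_y=\chi_y'$, where
\[
\chi_y(r)=\det(1-\mathsf A_-\mathsf A_+)\Big[r+\int_0^\infty\lambda A_+(\lambda)\,d\lambda
+\big\langle\Upsilon,(1-\mathsf A_-\mathsf A_+)^{-1}\mathsf A_-\Upsilon\big\rangle\Big].
\]
\end{Def}

The kernel of $\mathsf A_-\mathsf A_+$ is the Airy kernel shifted by $r+y^2$ and
conjugated by $e^{y\lambda}$. Undoing the conjugation gives the formula of
\cite[Theorem 1.2]{BFP} with $m=1$ and $\tau_1=-y$. We recall that $F_y=F_{-y}$.

\subsection{The Baik-Rains limit}

We prove more than Theorem \ref{thm1}, for use in Section \ref{sec:process}. A
\emph{slow column} of strength $b>0$ is a column with $(a,\nu)=(1+b/\sigma,0)$.

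Fix $b_1,\dots,b_k>0$, where $k\ge0$, and $0<\epsilon<\frac12\min_lb_l$. Let
$\mathsf D$ consist of the rays $\arg W=\pm\pi/3$, $|W|\ge2\epsilon$, joined by a
vertical segment. Let $\mathsf C$ consist of the rays $\arg Z=\pm2\pi/3$,
$|Z|\ge\epsilon/2$, joined by an arc of $|Z|=\epsilon/2$ passing to the right of
$0$. Orient both upward. Define
\[
\mathsf K(W,W')=\frac1{\mathsf G(W)}\int_{\mathsf C}
\frac{\mathsf G(Z)}{(Z-W)(W'-Z)}\frac{dZ}{2\pi\ii},\qquad
\mathsf G(Z)=e^{rZ+yZ^2-Z^3/3}\prod_{l=1}^k\Big(1-\frac Z{b_l}\Big),
\]
and, with $W_0=0$,
\begin{equation}\label{limitminor}
\chi_{y,\mathbf b}(r)=-\sum_{m\ge0}\frac1{m!}\int_{\mathsf D^m}
\det\big[\mathsf K(W_i,W_j)\big]_{i,j=0}^m\prod_{i=1}^m\frac{dW_i}{2\pi\ii}.
\end{equation}

\begin{Prop}\label{spiked}
Consider a stationary rectangle with $T$ rows and $N$ columns satisfying
\eqref{assumption}, together with $k$ slow columns of strengths $b_1,\dots,b_k$
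in any positions. Let $\cH$ be the height difference across it, and let
$\kappa_j$ be computed without the slow columns. Suppose that
$\sigma\asymp N^{1/3}$, $\kappa_2/\sigma^2\to2y$ and $\kappa_3/\sigma^3\to-2$.
Then $X=(\kappa_1-\cH)/\sigma$ satisfies
\[
\E(r-X)^+\to\chi_{y,\mathbf b}(r)\qquad\text{for all }r\in\mathbb R .
\]
Moreover $\E|X|$ is bounded, and $X$ converges in law to a limit that depends
only on $y$ and $\mathbf b$.
\end{Prop}

\begin{proof}
Take $n=\lfloor\kappa_1-r\sigma\rfloor$. By \eqref{Phi}, the left side of
\eqref{minor} is $\sigma\E(r-X)^++O(1)$. Let $F$ be the product \eqref{F} without
the slow columns, and put $Ng_N(z)=\log(F(z)/F(1))-\kappa_1\log z$. Then
\[
G(z)=e^{Ng_N(z)}z^{\kappa_1-n}\cdot z\frac{(qz;q)_\infty}{(q/z;q)_\infty}
\prod_{l=1}^k\frac{(z/(1+b_l/\sigma);q)_\infty}{(1/(1+b_l/\sigma);q)_\infty}.
\]
The ratio $F(z)/F(1)$ is a quotient of generating functions of the laws
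\eqref{laws}. So $g_N(1)=g_N'(1)=0$ and $(z\partial_z)^jNg_N(1)=\kappa_j$ for
$j\ge2$. With $Z=\sigma(z-1)$, for $z$ near $1$,
\begin{equation}\label{taylor}
Ng_N(z)+(\kappa_1-n)\log z=rZ+yZ^2-\tfrac13Z^3+o(1)(1+|Z|^3)+O(|Z|^4/\sigma).
\end{equation}
In particular $G(z)\to\mathsf G(Z)$ for fixed $Z$.

It suffices to argue along subsequences on which $N^{-1}\sum_t\delta_{\beta_t}$
and $N^{-1}\sum_i\delta_{(a_i,\nu_i)}$ converge, to $\alpha$ and $\alpha'$ say.
Then $\kappa_1/N$ has a limit $\eta$. Set
\begin{equation}\label{U}
U(z)=\int\log\Big|\frac{1+\beta z}{1+\beta}\Big|\,d\alpha
+\int\log\Big|\frac{(z/a,\nu/a;q)_\infty}{(\nu z/a,1/a;q)_\infty}\Big|\,d\alpha'
-\eta\log|z| .
\end{equation}
We have $\re g_N\to U$ uniformly on compact sets avoiding
$[-\varepsilon^{-1},0]\cup[1+\varepsilon,\infty)$. Across the negative axis $U$ is
upper semicontinuous, and $\limsup\re g_N(z_N)\le U(z)$ whenever $z_N\to z$.

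\emph{Contours.} Fix $\epsilon_0$ so small that the cubic term in \eqref{taylor}
dominates the quartic one for $|z-1|\le\epsilon_0$, and $q(1+\epsilon_0)<1$. Take
$C_0,D_0$ from Proposition \ref{contours}, with $\epsilon_1$ small compared to
$\epsilon_0$ and to $1-q(1+\epsilon_0)$. Modify them within distance
$O(1/\sigma)$ of $1$, so that near $1$ they coincide with $1+\mathsf C/\sigma$
and $1+\mathsf D/\sigma$. Call the results $C_N$ and $D_N$. For large $N$ the
contour $D_N$ is admissible, and we use it in \eqref{minor}. By \eqref{taylor}
and Proposition \ref{contours}, with $W=\sigma(w-1)$,
\begin{equation}\label{Gbounds}
\oint_{C_N}|G(z)|\,|dz|\le\frac{\const}\sigma,\qquad
\frac1{|G(w)|}\le\begin{cases}\const\,e^{-c|W|^3},&|w-1|\le\epsilon_0,\\
e^{-cN},&|w-1|>\epsilon_0,\end{cases}
\end{equation}
for $w\in D_N\cup\{1\}$. The factors of $G$ other than $e^{Ng_N}$ cost only
$e^{O(N^{1/3})}$ in the region away from $1$.

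\emph{Bounds on the kernel.} Deform $C$ to $C_N$ in \eqref{kernel}. The only poles
that can be crossed are $z=q^jw$ with $j\ge1$.

If $|w-1|\le\epsilon_0$, none is crossed. For $z\in C_N$ we have
$|\vartheta(w/z)|\le\const\,\sigma$ and $|w'-z|^{-1}\le\const\,\sigma$. Hence
\begin{equation}\label{near}
|K(w,w')|\le\const\,\sigma e^{-c|W|^3},
\end{equation}
uniformly in $w'\in D_N\cup\{1\}$. Dominated convergence gives
$\sigma^{-1}K(w,w')\to\mathsf K(W,W')$ for fixed $W,W'$.

If $|w-1|>\epsilon_0$, the arguments of the points $q^jw$ are bounded away from
$0$. When one of them is within a small fixed distance of $C_N$, push $C_N$
slightly outward so as to enclose it at a fixed distance. The detour lies where
$U\le-c$, so by \eqref{Gbounds} the integral is at most $e^{-cN}$.

Each $q^jw$ left outside contributes a residue of modulus at most
$|G(q^jw)|/(|G(w)|\,|w'-q^jw|)$. Only boundedly many $j$ occur, and $|w'-q^jw|$ is
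bounded below because $D_0$ is polar. By Proposition \ref{contours},
$U(q^jw)<U(w)$ whenever $q^jw$ is on or outside $C_0$. By compactness and upper
semicontinuity, the gap is uniform. Therefore
\begin{equation}\label{far}
|K(w,w')|\le e^{-cN}\qquad\text{for }|w-1|>\epsilon_0 .
\end{equation}

By \eqref{near}, \eqref{far} and Hadamard's inequality, we may pass to the limit
term by term in $\sigma^{-1}$ times the series \eqref{minor}. This proves
$\E(r-X)^+\to\chi_{y,\mathbf b}(r)$.

\emph{Convergence in law.} The mean $\E X$ is $\sigma^{-1}$ times the mean
occupation of the slow columns, so it is bounded. Also $\E X^-$ converges. Hence
$\E|X|$ is bounded and $X$ is tight. The functions $r\mapsto\E(r-X)^+$ are convex,
with right derivatives $\mathbb P(X\le r)$. These derivatives converge to
$\chi'_{y,\mathbf b}(r)$ wherever the latter exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
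Since $T-T_N=O(N^{2/3})$, Proposition \ref{spiked} applies with $k=0$. It remains
to identify \eqref{limitminor} with $\chi_y$. Shifting the variables by $y$ gives
\[
\int_{\mathsf C}\mathsf G(Z)e^{\lambda Z}\frac{dZ}{2\pi\ii}=A_+(\lambda),\qquad
\int_{\mathsf D}\frac{e^{-\lambda W}}{\mathsf G(W)}\frac{dW}{2\pi\ii}=A_-(\lambda).
\]
Moving $\mathsf C$ to the left of $0$ gives
\[
\int_{\mathsf C}\frac{\mathsf G(Z)e^{\lambda Z}}Z\frac{dZ}{2\pi\ii}=\Upsilon(\lambda),
\qquad
-\mathsf K(0,0)=\int_{\mathsf C}\frac{\mathsf G(Z)}{Z^2}\frac{dZ}{2\pi\ii}
=r+\int_0^\infty\lambda A_+(\lambda)\,d\lambda .
\]
For $W\in\mathsf D$ and $Z\in\mathsf C$ we have $\re(W-Z)\ge\epsilon/2$, so
$(W-Z)^{-1}=\int_0^\infty e^{\lambda(Z-W)}d\lambda$. With
$\mathsf Q(\lambda,W)=e^{-\lambda W}$, this factors the kernel on $\mathsf D$ as
$\mathsf K=\mathsf P\mathsf Q$, and
\[
\mathsf Q\mathsf P=-\mathsf A_-\mathsf A_+,\qquad
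\mathsf K(0,\cdot)=\Upsilon\mathsf Q,\qquad
\mathsf Q\mathsf K(\cdot,0)=\mathsf A_-\Upsilon .
\]
All integrals converge absolutely. The series \eqref{limitminor} equals
\[
\det(1+\mathsf K)\big[-\mathsf K(0,0)
+\mathsf K(0,\cdot)(1+\mathsf K)^{-1}\mathsf K(\cdot,0)\big].
\]
Exchanging the order of $\mathsf P$ and $\mathsf Q$ turns this into $\chi_y(r)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Proposition \ref{spiked} holds for every sequence of parameters satisfying
\eqref{assumption}. Hence across any rectangle of width $n$ with
$|\kappa_2|\le1$, the centered height difference has $L^1$ norm
$O(1+n^{1/3})$, uniformly.

Suppose $x_N/N\to1$. Choose $t''$ so that $(x_N,t'_N)$ and $(N,t'')$ are the lower
left and upper right corners of such a rectangle, in one order or the other. Its
width is $o(N)$, so $X_N(x_N,t'_N)-X_N(N,t'')\to0$ in $L^1$. By Burke's property,
$X_N(N,t'')-\fh_N(y)$ is centered and has variance $o(1)$. The case $x_N/N\to0$
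is the same.
\end{proof}

\section{The process limit}\label{sec:process}

By Burke's property and the invariance principle, $\fb_N$ and $\fh_N-\fh_N(0)$
each converge to a two sided Brownian motion of variance $2$. By Theorem
\ref{thm1}, $\fh_N(0)$ is tight. So $(\fb_N,\fh_N)$ is tight. Let $(\fb,\fh)$ be a
subsequential limit, and set
\[
\mathcal R(x,y)=\fh(y)-\fb(x).
\]

We write $f\cdot\mathcal R\cdot g=\sup_{x,y}[f(x)+\mathcal R(x,y)+g(y)]$. A
\emph{pointed edge process} is a random function
\[
x'\mapsto h+\max_{x=x_0\le\dots\le x_k=x'}\sum_{l=1}^k
\big[B_l(x_l)-B_l(x_{l-1})\big]\quad(x'\ge x),
\]
equal to $-\infty$ for $x'<x$. Here $h,x\in\mathbb R$, and the $B_l$ are
independent Brownian motions of variance $2$ with arbitrary drifts.

\begin{theorem}[{Vir\'ag \cite[Theorem 2]{Vi}}]\label{virag}
Let $\mathcal R_1,\mathcal R_2$ be random upper semicontinuous functions on
$\mathbb R^2$ with $\sup_u\mathcal R_i(u)/(1+\|u\|)<\infty$. Suppose that
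$\mathcal F\cdot\mathcal R_1\cdot\mathcal G$ and
$\mathcal F\cdot\mathcal R_2\cdot\mathcal G$ have the same law whenever
$\mathcal F$ and $\mathcal G(-\,\cdot)$ are pointed edge processes, independent of
each other and of the $\mathcal R_i$. Then $f\cdot\mathcal R_1\cdot g$ and
$f\cdot\mathcal R_2\cdot g$ have the same law for all upper semicontinuous
$f,g:\mathbb R\to\mathbb R\cup\{-\infty\}$.
\end{theorem}

\subsection{Slow columns}

\begin{Prop}\label{slow}
Let $\mathcal F,\mathcal G$ be as in Theorem \ref{virag}. The law of
$\mathcal F\cdot\mathcal R\cdot\mathcal G$ does not depend on $q$, on the
parameters of the model, or on the subsequence.
\end{Prop}

\begin{proof}
If some drift is nonnegative, the supremum is $+\infty$ almost surely, because
$\fb$ and $\fh$ have driftless Brownian increments. So suppose that the drifts
are $-2b'_1,\dots,-2b'_{k'}$ for $\mathcal F$ and $-2b_1,\dots,-2b_k$ for
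$\mathcal G(-\,\cdot)$, all negative. We may take both heights $h$ to be $0$.

Replace column $N+l$ by a slow column of strength $b_l$, and column $1-l$ by one
of strength $b_l'$. By Burke's property the law of $(\fb_N,\fh_N)$ is unchanged.
Set
\[
\fh_N^l(y)=\frac{\kappa_1(N,t_N(y))-\cH(N+l,t_N(y))}\sigma,\qquad
\fb_N^l(x)=\frac{\kappa_1(0,t_0(x))-\cH(-l,t_0(x))}\sigma .
\]
These processes are jointly tight. Indeed, their increments converge to
driftless Brownian motions, and each slow column has mean occupation
$O(\sigma)$. Pass to a further subsequence with limits $\fh^l,\fb^l$. Apply
Proposition \ref{spiked} to the rectangle with corners $(-k',t_0(x))$ and
$(N+k,t_N(y))$. It shows that the law of $\fh^k(y)-\fb^{k'}(x)$ depends only on
$y-x$ and the strengths. We now show that this variable is
$\mathcal F\cdot\mathcal R\cdot\mathcal G$.

Consider column $N+l$, with occupation $m^t$ and input $j^t$. Since $\nu=0$, its
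output can be realized as $\xi^t-\lambda^t$ as follows. The $\xi^t$ are
independent Bernoulli variables of mean
\[
\frac{a\beta_t}{1+a\beta_t}=p_t+p_t(1-p_t)\frac{b_l}\sigma+O(\sigma^{-2}).
\]
The variable $\lambda^t$ equals $1$ if $\xi^t=1$, $j^t=0$, and an independent coin
of probability $q^{m^{t-1}}$ succeeds. Otherwise it equals $0$. The rescaled sums
$\sigma^{-1}\sum(p_t-\xi^t)$ converge to a Brownian motion $B_l$ with variance $2$
and drift $-2b_l$. The $B_l$ are independent of each other and of $(\fb,\fh)$.

Fix $M$ and put $t_*=t_N(-M)$. For $t\ge t_*$ write $m^t=Y^t+\Lambda^t$, where
\[
Y^t=m^{t_*}+\sum_{t_*<s\le t}(j^s-\xi^s),\qquad
\Lambda^t=\sum_{t_*<s\le t}\lambda^s .
\]
With probability $1-O(Nq^{\log^2N})$, in a window of $N$ rows, $\Lambda$ increases
only at times when $m^t\le\log^2N$. Together with $m^t\ge0$, this gives
\[
0\le\Lambda^t-\max_{t_*\le s\le t}(Y^s)^-\le\log^2N .
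\]
Since $m^{t_N(y)}/\sigma=\fh^l_N(y)-\fh_N^{l-1}(y)$, in the limit we get
\[
\fh^l(y)=\max\Big\{\fh^l(-M)+B_l(y)-B_l(-M),\
\sup_{-M\le y'\le y}\big[\fh^{l-1}(y')+B_l(y)-B_l(y')\big]\Big\}.
\]
The first term tends to $-\infty$ as $M\to\infty$, because $\fh^l$ is sublinear
and $B_l$ has negative drift. Iterating over $l$ gives
$\fh^k(y)=\sup_{y'}[\fh(y')+\mathcal G(y')]$, where $\mathcal G(-\,\cdot)$ is the
pointed edge process started at $-y$ with drifts $-2b_l$.

For the left side, restrict to a sufficiently tall rectangle. Given the line
$(\mathsf j_0^t)_t$, the columns $x\le0$ are independent of the columns $x\ge1$.
By Lemma \ref{reversible} they can be sampled from this line, moving left and
down, with fresh independent randomness. The argument above then applies to the
processes $x\mapsto-\fb^l(-x)$. It gives
$-\fb^{k'}(x)=\sup_{x'}[\mathcal F(x')-\fb(x')]$, where $\mathcal F$ is the pointed
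edge process started at $x$ with drifts $-2b'_l$, independent of
$(\fb,\fh,\mathcal G)$. Adding the two identities completes the proof.
\end{proof}

\subsection{Uniqueness of the limit}

\begin{Prop}\label{unique}
The law of $(\fb,\fh)$ does not depend on $q$, on the parameters of the model, or
on the subsequence.
\end{Prop}

\begin{proof}
Fix distinct points $x_0=0,x_1,\dots,x_m$ and distinct points $y_0,\dots,y_n$. Put
$\mathsf X_i=-\fb(x_i)$ and $\mathsf Y_j=\fh(y_j)$. Apply Proposition \ref{slow}
and Theorem \ref{virag} with $f,g$ finite only at these points. It follows that
the function
\[
(f,g)\mapsto\E\exp\Big(\ii\lambda\big[\max_i(f_i+\mathsf X_i)
+\max_j(g_j+\mathsf Y_j)\big]\Big)
\]
on $\mathbb R^{m+1}\times\mathbb R^{n+1}$ is the same for all limits. In the sense
of distributions,
\[
\partial_{f_0}\cdots\partial_{f_m}e^{\ii\lambda\max_if_i}
=(-1)^m\,\ii\lambda\,e^{\ii\lambda f_0}\prod_{i=1}^m\delta(f_0-f_i).
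\]
Differentiate once in every $f_i$ and every $g_j$. For each $\lambda\ne0$ this
recovers the complex measure
\[
\E\big[e^{\ii\lambda(\mathsf X_0+\mathsf Y_0)};\
(\mathsf X_i-\mathsf X_0,\mathsf Y_j-\mathsf Y_0)_{i,j\ge1}\in\cdot\,\big].
\]
Since $\mathsf X_0=0$, these measures determine the law of
$(\mathsf X,\mathsf Y)$.
\end{proof}

\subsection{Identification of the limit}

It now suffices to treat one model. We take $q=0$, $\nu_x=0$, $a_x=2$ and
$\beta_t=1$, for which
\[
\kappa_1(x,t)=t/2-x,\qquad \kappa_2(x,t)=t/4-2x,\qquad \sigma=(3N)^{1/3}.
\]
As in \cite{ACH2}, we combine a one sided inequality with an equality in law.

\begin{proof}[Proof of Theorem \ref{thm2}]
Realize columns $1,\dots,N$ as in the proof of Proposition \ref{slow}. This uses
independent $\mathrm{Ber}(2/3)$ variables $\xi_x^t\ge\mathsf j_x^t$, which are
independent of the line $\mathsf j_0$. Since $\mathsf m\ge0$,
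\begin{equation}\label{SJ}
\cH(N,t)\le\cH(0,s)+d_N(s,t),\qquad
d_N(s,t)=\min_{s=s_0\le\dots\le s_N=t}\ \sum_{x=1}^N\ \sum_{s_{x-1}<u\le s_x}\xi_x^u .
\end{equation}
This is the Sepp\"al\"ainen-Johansson first passage time. Its limit shape is
$d_N(0,\rho N)\approx N(\sqrt{2\rho}-1)^2/3$. At $\rho=8$ the shape has value $3$
and slope $1/2$, and the fluctuation scale is $(3N)^{1/3}$. Set
\[
\cS_N(x,y)=\sigma^{-1}\big[3N+4(y-x)\sigma^2-d_N(t_0(x),t_N(y))\big].
\]

Dauvergne and Vir\'ag \cite[Theorem 1.8 and Section 13.1]{DV} prove that with this
scaling the model converges to the directed landscape in the hypograph topology.
So there is a coupling with an Airy sheet in which
$\limsup_N\cS_N(x,y)\le\cS(x,y)$. By Johansson's theorem \cite{J}, $\cS_N(x,y)$
converges in law to $\cS(x,y)$ for each fixed $(x,y)$. Hence it converges in
probability in this coupling, and the finite dimensional distributions of
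$\cS_N$ converge to those of $\cS$.

Now \eqref{SJ} reads $\fh_N(y)\ge\fb_N(x)+\cS_N(x,y)+o(1)$, with $\cS_N$
independent of $\fb_N$. Take a joint subsequential limit at rational $(x,y)$. By
continuity,
\[
\fh(y)\ge\sup_x\big[\fb(x)+\cS(x,y)\big],
\]
with $\cS$ independent of the Brownian motion $\fb$.

The left side has law $F_y$ by Theorem \ref{thm1}. The process
$x\mapsto\cS(x,y)+(x-y)^2$ is an Airy$_2$ process. So the right side also has law
$F_y$, by the variational formula of Chhita, Ferrari and Spohn
\cite[Section 2.1]{CFS} together with \cite{FS,BFP}. The two sides therefore agree
almost surely for each $y$, and by continuity for all $y$. Proposition
\ref{unique} transfers this to every model satisfying \eqref{assumption}.
\end{proof}

\appendix

\section{Construction of contours}\label{app}

Let $U$ be given by \eqref{U}. Near $1$ it is the real part of an analytic
function $-c_0(z-1)^3+O((z-1)^4)$ with $c_0>0$. For small $\epsilon_1>0$, let
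$C_0$ be the closed curve formed by the segments from $1$ in the directions
$\pm2\pi/3$ up to the circle $|z|=1-\epsilon_1$, and the long arc of that circle.

\begin{Prop}\label{contours}
\begin{enumerate}
\item For small $\epsilon_1$, we have $U<0$ at every point other than $1$ of the
closed region between $C_0$ and the unit circle.
\item There is a polar contour $D_0$ with $r(\theta)>1$ for $\theta\ne0$ and
$r(\pi)>2/\varepsilon$, which near $1$ consists of segments from $1$ in the
directions $\pm\pi/3$, and has the following property. For
$w\in D_0\setminus\{1\}$,
\[
U(w)>0,\qquad U(q^jw)<U(w)\quad\text{whenever }j\ge1\text{ and }|q^jw|\ge1 .
\]
\end{enumerate}
\end{Prop}

In this appendix we write $z=re^{\ii\theta}=1+u=x+\ii s$ and
\[
\xi=x-1,\qquad L=\log r,\qquad \varrho=L-\xi,\qquad \cD=r\partial_r .
\]
Note that $|u|^2=e^{2L}-1-2\xi$ and $\cD\varrho=-\xi$. For $0<p<1$ and $\delta>0$
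define
\[
\gamma_p=\log|1+pu|-p(1-p)\xi-p^2L,\qquad
e_\delta=-\frac\delta2\re\frac{u^2}{\delta-u}.
\]

\begin{Lemma}\label{decomposition}
There is a finite positive measure $\omega$ on $[\varepsilon,\infty)$ such that,
with $p=\beta/(1+\beta)$,
\[
U=\int\gamma_p\,d\alpha+\int(e_\delta-\varrho)\,d\omega(\delta).
\]
\end{Lemma}

\begin{proof}
Distribute the term $-\eta L$ among rows and columns according to their means. A
row contributes $\log|1+pu|-pL=\gamma_p-p(1-p)\varrho$. For a column,
\[
\log\frac{(z/a;q)_\infty}{(\nu z/a;q)_\infty}=-\int\frac z{1+\delta-z}\,d\mu(\delta),
\qquad
d\mu=\sum_{j\ge0}\mathbf 1\{a<q^j(1+\delta)<a/\nu\}\frac{d\delta}{1+\delta}.
\]
Its contribution to $U$ is therefore the $\mu$-integral of
\[
-\re\frac z{1+\delta-z}+\frac1\delta+\frac{1+\delta}{\delta^2}L
=\frac{2(1+\delta)}{\delta^3}(e_\delta-\varrho)
+\frac{(1+\delta)(2+\delta)}{\delta^3}\varrho .
\]
The $\mu$-integral of the last coefficient is the variance of the law $P$ of that
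column. So the leftover multiples of $\varrho$ add up to
$-\varrho\lim\kappa_2/N=0$.
\end{proof}

Let $\Omega=\{r\ge1,\ 0<\theta<\pi/2,\ \varrho\ge0\}$, and put
$\cM f=\varrho\,\cD f+\xi f$. Then $\cM\varrho=0$, and
$\cM f=\varrho^2\cD(f/\varrho)$ where $\varrho>0$.

\begin{Lemma}\label{inequalities}
The following hold on $\Omega$.
\begin{enumerate}
\item[(a)] $\cM\gamma_p>0$.
\item[(b)] $e_\delta\ge0$ if $\xi\ge0$.
\item[(c)] $\cD e_\delta\ge0$ if $\theta\ge\pi/4$.
\item[(d)] $\cM e_\delta\ge0$ if $\theta\le\pi/4$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Regard $\gamma=\gamma_p$ as a function of $(\xi,L)$ through
\[
Q:=|1+pu|^2=1+2p(1-p)\xi+p^2(e^{2L}-1).
\]
It is concave in $\xi$. For $\xi\ge-1$ it is convex in $L$, since
$Q-p^2e^{2L}\ge0$. With $\nabla=\partial_\xi+\partial_L$ we have
$\cD=\nabla+\xi\partial_\xi$, and
\[
\nabla\gamma=\frac{p^2(1-p)}Q|u|^2>0,\qquad
\cD\gamma=\frac{p^2(1-p)}Q\big(|u|^2-2\xi^2-p\xi|u|^2\big).
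\]
In particular $\gamma(L,L)>0$ for $L>0$. If $\xi\ge0$, concavity gives
\[
\cM\gamma=\varrho\nabla\gamma+\xi(\gamma+\varrho\,\partial_\xi\gamma)
\ge\varrho\nabla\gamma+\xi\gamma(L,L)>0 .
\]
If $-1<\xi<0$, then $|u|^2\ge-2\xi>2\xi^2$, so $\cD\gamma>0$. Convexity and
$\gamma(\xi,0)\le0$ give $\gamma\le L\partial_L\gamma$. Hence
\[
\cM\gamma\ge\varrho\,\cD\gamma+\xi L\partial_L\gamma=xL\nabla\gamma-\xi\cD\gamma>0 .
\]

(b) Put $\Delta=|\delta-u|^2=\delta^2-2\delta\xi+|u|^2$ and $E=(s^2-\xi^2)/2$. Then
\begin{equation}\label{e}
e_\delta=\frac{\delta^2}\Delta E+\frac{\delta\xi|u|^2}{2\Delta},\qquad
\cD e_\delta=\frac{\delta x(\Delta-\delta^2)}{2\Delta}
+\frac{(1+\delta)\delta^3s^2}{\Delta^2}.
\end{equation}
If $0\le\xi\le L$, then $|u|^2\ge e^{2\xi}-1-2\xi\ge2\xi^2$. Thus $s\ge\xi$, and
$e_\delta\ge\delta^2E/\Delta\ge0$.

(c) If $\Delta\ge\delta^2$, both terms of $\cD e_\delta$ are nonnegative. If
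$\Delta<\delta^2$, use $\Delta-\delta^2\ge-2\delta\xi$ and
$\delta(1+\delta)>\Delta$. In either case
\begin{equation}\label{De}
\cD e_\delta\ge\frac{\delta^2}\Delta\min\{0,s^2-x\xi\}.
\end{equation}
For $\theta\ge\pi/4$ we have $s^2\ge x^2\ge x\xi$, which proves (c).

(d) Suppose first that $\xi\ge0$. Since $s^2-x\xi=2E-\xi\ge-\xi$, the bounds
\eqref{e} and \eqref{De} give
$\cM e_\delta\ge\delta^2\xi(E-\varrho)/\Delta$. From $L\le\log x+s^2/(2x^2)$ and
$s\ge\xi$ we get
\[
E-\varrho\ge\xi-\log x-\frac{\xi^2}{2x^2}\ge0,
\]
because $\xi-\log x=\int_0^\xi t(1+t)^{-1}dt\ge\xi^2/(2x)$.

Now suppose that $\xi<0$ and $\theta\le\pi/4$. Then $\varrho\ge|\xi|$, $s\le x$,
$x\ge1/\sqrt2$ and $\Delta-\delta^2\ge s^2$. By \eqref{e},
\[
e_\delta\le\frac{\delta^2s^2}{2\Delta},\qquad
\cD e_\delta\ge\frac{\delta^2s^2}{2\Delta}
\Big[\frac x\delta+\frac{2\delta(1+\delta)}\Delta\Big].
\]
The bracket is at least $1$. This is clear if $\delta\le x$. If $\delta>x$, then
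\[
\Delta\le(1+\delta)^2-2x(1+\delta-x)\le(1+\delta)^2-1\le2\delta(1+\delta).
\]
Hence $\cM e_\delta\ge|\xi|(\cD e_\delta-e_\delta)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{contours}]
Near $1$ we have $\cD U=-3c_0\re u^2+O(|u|^3)$. Therefore
\begin{equation}\label{sector}
\cD U>0\qquad\text{for small }u\ne0\text{ with }\pi/3\le|\arg u|\le2\pi/3 .
\end{equation}

\emph{Part 1.} Let $|z|=1$ and $z\ne1$. Then
$\gamma_p=\frac12\log(1+2p(1-p)\xi)-p(1-p)\xi<0$, and by \eqref{e},
$e_\delta\le|u|^2/2=\varrho$. So $U<0$ by Lemma \ref{decomposition}. This extends
to the stated region by \eqref{sector} near $1$, and by upper semicontinuity
elsewhere.

\emph{Part 2: a single ray.} Fix $\theta\in(0,\pi/2)$ and regard all functions as
functions of $r\ge1$. Let $r_1=1/\cos\theta$, the point where $\xi=0$. The function
$\varrho$ is positive and increasing on $[1,r_1]$. It then decreases, and vanishes
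at some $r_2>r_1$. Define
\[
I_\theta=\Big\{r>r_1:\ \cD U>0\text{ on }[r_1,r],\quad
U(r)>0,\quad U(r)>\max_{[1,r_1]}U\Big\}.
\]
This is an interval. Every $r\in I_\theta$ satisfies $U(r)>U(r')$ for all
$r'\in[1,r)$. We claim that $I_\theta$ is not empty.

Put $\tilde U=U$ if $\theta\le\pi/4$, and $\tilde U=U-\int e_\delta\,d\omega$ if
$\theta>\pi/4$. By Lemma \ref{inequalities}, in both cases $\cM\tilde U>0$ on
$[1,r_2]$. Also $U-\tilde U$ is nondecreasing on $[1,r_2]$ and nonnegative on
$[r_1,r_2]$. In particular $\tilde U/\varrho$ is strictly increasing on $[1,r_2)$,
and $\tilde U(r_2)>0$.

Let $r_0\in[r_1,r_2)$ be the first point of $[r_1,r_2]$ where $\tilde U\ge0$.
Either $\tilde U(r_0)=0$, or $r_0=r_1$ is the maximum point of $\varrho$. In both
cases
\[
\tilde U(r)<\tilde U(r_0)\frac{\varrho(r)}{\varrho(r_0)}\le\tilde U(r_0)
\qquad\text{for }1\le r<r_0 .
\]
On $[r_1,r_0]$ we have $\xi\tilde U\le0$, so $\cM\tilde U>0$ gives
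$\cD\tilde U>0$. Adding back $U-\tilde U$, we find that $\cD U>0$ on $[r_1,r_0]$
and that $U(r_0)\ge\max\{0,\max_{[1,r_1]}U\}$. So all points slightly beyond $r_0$
belong to $I_\theta$.

\emph{Part 2: joining the rays.} The set $\{(\theta,r):r\in I_\theta\}$ is open,
and its sections are nonempty intervals. By \eqref{sector} and the cubic
expansion of $U$, it contains the points $1+te^{\ii\pi/3}$ for small $t>0$. A
partition of unity therefore gives a smooth function $r(\theta)\in I_\theta$ on
$(0,\pi/2)$ which follows this segment for small $\theta$. Since
$r(\theta)>1/\cos\theta$, it tends to infinity as $\theta\to\pi/2$.

\emph{Part 2: closing the contour.} Let $|\alpha|$ be the total mass of $\alpha$,
so that $\eta<|\alpha|$. We work in the sector $|\arg w|\ge\pi/4$. For large
$|w|$ we have $|1-w/a|\ge|1-\nu w/a|$. If $q=0$, this gives
$U(w)\ge(|\alpha|-\eta)\log|w|-\const$, which is positive for large $|w|$. If
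$q>0$, then
\[
U(w)-U(qw)=\int\log\Big|\frac{1+\beta w}{1+q\beta w}\Big|\,d\alpha
+\int\log\Big|\frac{1-w/a}{1-\nu w/a}\Big|\,d\alpha'-\eta\log\frac1q .
\]
This exceeds a positive constant for $|w|\ge R_0$, where $R_0>2/\varepsilon$ is
large. In the sector, $U$ is bounded above for $1\le|w|\le R_0$ and bounded below
for $R_0\le|w|\le R_0/q$. It follows that $U(w)\to\infty$, and that both required
inequalities hold at all points of the sector with $|w|$ large enough.

Choose $\theta_1$ close to $\pi/2$. Use $r(\theta)$ for $0\le\theta\le\theta_1$ and
the constant $r(\theta_1)$ for $\theta_1\le\theta\le\pi$, and reflect in the real
axis. This is the contour $D_0$.
\end{proof}

\end{document}
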